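\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{tha}{Theorem A}
\newtheorem*{thb}{Theorem B}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\tp}{^{\mathrm{T}}}
\newcommand{\hp}{\tfrac{\pi}{2}}
\newcommand{\qp}{\tfrac{\pi}{4}}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title{Harmonic self-maps of $\SU(3)$ via a chord lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Siffert's theorem that $\SU(3)$ has equivariant harmonic self-maps of every nodal number, infinitely many of them with Brouwer degree different from $0$ and $\pm1$. We also show that the underlying boundary value problem produces exactly the degrees $\pm1$ and $\pm3$.
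\end{abstract}

\maketitle

\section*{Introduction}

A smooth map $\varphi$ between compact Riemannian manifolds is harmonic if the first variation of the energy $\int\lvert d\varphi\rvert^2$ vanishes at $\varphi$, or equivalently if the tension field $\tau(\varphi)=\tr\nabla d\varphi$ is zero. For maps with enough symmetry this condition becomes an ordinary differential equation.

\smallskip

Siffert \cite{si} studied the following case. The group $G=\SU(3)$, with a biinvariant metric, acts on itself by $A\cdot B=ABA\tp$. Each orbit meets the geodesic
\begin{align*}
\gamma(t)=\left(\begin{smallmatrix}
\cos t&-\sin t&0\\ \sin t&\cos t&0\\ 0&0&1
\end{smallmatrix}\right)
\end{align*}
for exactly one $t\in[0,\hp]$. For the equivariant maps $\psi_r:A\cdot\gamma(t)\mapsto A\cdot\gamma(r(t))$ the harmonic map equation is
\begin{align}
\tag{ODE}
\tfrac{d}{dt}\bigl(w\,\dot r\bigr)=2\cos^3t\,\sin r-\sin^2t\,\sin2r,\qquad w(t)=\sin^2t\,\cos^2t.
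\end{align}
A \textit{solution of the BVP} is a continuous function $r:[0,\hp]\to\R$ which solves the ODE on $(0,\hp)$ and has boundary values $r(0)=0$ and $r(\hp)=(2\ell+1)\hp$ for some $\ell\in\Z$. For such $r$ the map $\psi_r$ is a smooth harmonic self-map of $\SU(3)$ of Brouwer degree $2\ell+1$. The \textit{nodal number} of $r$ is the number of zeros of $r-\pi$.

\subsection*{Construction of solutions}
Our aim is a short proof of the main result of \cite{si}, which is Theorem\,C and Theorem\,3.2 there. We obtain it with the degrees specified.

\begin{tha}
Every $k\in\N_0$ is the nodal number of a solution $r$ of the BVP with $\deg\psi_r=2-(-1)^k$. In particular, $\SU(3)$ has infinitely many harmonic self-maps of degree $3$.
\end{tha}

The proof in \cite{si} shoots from $t=0$ to the singular point $t=\hp$. It therefore has to classify the behavior of arbitrary solutions at that point, which takes seven lemmas (Lemmas\,2.3--2.9). It also uses a theorem of Malgrange, a blow-up lemma of Gastel, and an induction which shows that the nodal number grows in steps of one.

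\smallskip

We need none of these. We follow solutions only away from the singular points, up to $t=\qp$. There the solutions coming from the two ends trace two spirals in the phase plane, which are joined at the solution $r(t)=t$. In polar coordinates they form a single curve that runs from one end of a half-plane to the other and has a highest point. Such a curve has horizontal chords of every length, and a chord of length $k\pi$ gives a solution with nodal number $k$.

\smallskip

Theorem\,A is proved in Section\,\ref{sec3}.

\subsection*{Brouwer degree}
By Theorem\,A of \cite{si}, every solution of the BVP satisfies $\lvert\deg\psi_r\rvert\leq7$. On numerical evidence Siffert asked whether $7$ can be replaced by $3$. Integrating the ODE from both ends answers this question as well.

\begin{thb}
The degrees of the maps $\psi_r$, where $r$ solves the BVP, are exactly $\pm1$ and $\pm3$.
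\end{thb}

This complement is not used in the proof of Theorem\,A.

\bigskip

Section\,\ref{sec1} discusses earlier work and states the results we quote. Section\,\ref{sec2} derives the ODE, rewrites it as a flow on $\R^3$ and establishes three properties of this flow. Sections\,\ref{sec3} and \ref{sec4} contain the proofs of Theorems\,A and B.

\section{Harmonic maps between cohomogeneity one manifolds}
\label{sec1}

\textbf{Earlier work.}
Bizo\'n and Chmaj \cite{BC} constructed infinite families of harmonic maps between spheres by shooting and counting nodes, and Siffert carried this method further in \cite{si2,si}. From \cite{si} we take the computation of the ODE, the variable $x=\log\tan t$, and the damped pendulum as the source of oscillation, an idea credited there to Gastel. No result of \cite{si} is assumed.

\smallskip

The idea of intersecting two families of solutions that wind around a singular solution in opposite directions comes from B\"ohm's construction of Einstein metrics \cite{bo}; see also \cite{NW}. In dynamics the same picture occurs near Bykov's T-points \cite{GS}. Fern\'andez and Petean \cite{FP} prescribe the number of zeros of solutions of the Yamabe equation by shooting from both ends and comparing polar angles. Our Lemma\,\ref{chord} is a variant of the chord theorems of L\'evy and Hopf \cite{ho}. The analogue of the degree bound in Theorem\,B for spheres is in \cite{si2}.

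\medskip

\textbf{The action.}
We normalize the metric to be $Q(X,Y)=\tfrac12\operatorname{Re}\tr(X\overline{Y}\tp)$, so that $\gamma$ has unit speed. The geodesic $\gamma$ is perpendicular to the orbits. The principal isotropy group is $\SO(2)$; the isotropy group of $\gamma(0)$ is $\SO(3)$, and that of $\gamma(\pm\hp)$ is $\SU(2)$. Both singular orbits thus have codimension three. P\"uttmann \cite{pu} proved that $A\cdot\gamma(t)\mapsto A\cdot\gamma((2\ell+1)t)$ is a smooth self-map of $\SU(3)$ of degree $2\ell+1$.

\medskip

\textbf{Tension field.}
Let $\mathfrak n$ be the orthogonal complement of $\mathfrak{so}(2)$ in $\mathfrak{su}(3)$, and let $X^\ast$ be the action field of $X\in\mathfrak n$. Define $P_t:\mathfrak n\to\mathfrak n$ by $Q(X,P_tY)=\langle X^\ast,Y^\ast\rangle_{\gamma(t)}$. By P\"uttmann and Siffert \cite[Section\,3]{ps}, the components of $\tau(\psi_r)$ normal and tangential to the orbits are, for $t,r(t)\notin\hp\Z$,
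\begin{align}
\label{tension}
\tau^{\mathrm{nor}}=\ddot r+\tfrac12\dot r\tr P_t^{-1}\dot P_t-\tfrac12\tr P_t^{-1}(\dot P)_{r},\qquad
\tau^{\tan}=\Bigl(P_r^{-1}\sum_i[E_i,P_rE_i]\Bigr)^{\ast}.
\end{align}
Here $(E_i)$ is any basis of $\mathfrak n$ whose action fields are orthonormal at $\gamma(t)$.

\medskip

\textbf{Standard tools.}
Apart from elementary ODE theory, including Sturm comparison and LaSalle's invariance principle \cite{te}, we use three classical facts.

\smallskip

\textit{Regularity} \cite[Section\,1.5]{he}. A continuous weakly harmonic $W^{1,2}$-map between closed Riemannian manifolds is smooth.

\smallskip

\textit{Stable manifold theorem} \cite[Chapter\,9]{te}. Let $z$ be a hyperbolic zero of a smooth vector field and $U$ a neighborhood of $z$. There is an embedded disc through $z$, whose tangent space at $z$ is the stable subspace of the linearization, with the following properties. Forward orbits starting on the disc stay in $U$ and converge to $z$, and every forward orbit converging to $z$ eventually lies on the disc. Reversing time gives the unstable disc.

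\smallskip

\textit{Crossing lemma} \cite{ma}. In a closed rectangle, every path from the bottom to the top meets every path from the left side to the right side.

\section{Preliminaries}
\label{sec2}

The first subsection links the BVP to harmonic maps. The other four concern the ODE alone.

\subsection{Deduction of the ODE}

\begin{lemma}
\label{geom}
Let $r$ solve the BVP with $r(\hp)=(2\ell+1)\hp$. Then $\psi_r$ is a smooth harmonic self-map of $\SU(3)$ of degree $2\ell+1$.
\end{lemma}

\begin{proof}
We have $X^\ast_{\gamma(t)}\gamma(t)^{-1}=X\mp\Ad_{\gamma(t)}X$, with the upper sign for real and the lower sign for imaginary $X\in\mathfrak n$. The real part of $\mathfrak n$ is a plane, which $\Ad_{\gamma(t)}$ rotates by the angle $t$. The imaginary part splits into a fixed line and two planes, rotated by $t$ and $2t$. Hence, in a basis independent of $t$,
\begin{align*}
P_t=4\operatorname{diag}\bigl(\sin^2\tfrac t2,\sin^2\tfrac t2,1,\cos^2\tfrac t2,\cos^2\tfrac t2,\cos^2t,\cos^2t\bigr),
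\end{align*}
and the volume density is a constant multiple of $w$. Taking the $E_i$ in \eqref{tension} proportional to these basis vectors gives $\tau^{\tan}=0$, while $w\,\tau^{\mathrm{nor}}=0$ is the ODE. The points with $r(t)\in\hp\Z$ are isolated in $(0,\hp)$, since $r$ is analytic and not constant. So $\psi_r$ is harmonic away from the singular orbits.

\smallskip

Put $m=w\dot r$. The ODE gives $\lvert\dot m\rvert\leq2$, so $m$ has limits at $0$ and $\hp$. Both limits vanish, because $r$ is bounded and $1/w$ is not integrable at either end. Thus
\begin{align}
\label{mbound}
\lvert m(t)\rvert\leq2\min(t,\hp-t).
\end{align}
It follows that $w\lvert d\psi_r\rvert^2=m^2/w+w\tr P_t^{-1}P_r$ is bounded, so $\psi_r$ has finite energy.

\smallskip

By the boundary conditions, the isotropy group of $\gamma(t)$ fixes $\gamma(r(t))$ for all $t\in[0,\hp]$. Hence $\psi_r$ is well defined and continuous on $G$. As the singular orbits have codimension three, there are cut-off functions $\chi_\delta$ which vanish near them, equal $1$ outside their $\delta$-neighborhood, and satisfy $\int\lvert d\chi_\delta\rvert^2=O(\delta)$. Multiplying test functions by $\chi_\delta$ and letting $\delta\to0$ shows that $\psi_r$ is a weakly harmonic $W^{1,2}$-map on $G$. It is therefore smooth. Finally, linear interpolation between $r(t)$ and $(2\ell+1)t$ is a homotopy from $\psi_r$ to P\"uttmann's map.
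\end{proof}

Since $\gamma\circ r=\psi_r\circ\gamma$, the function $r$ is smooth on $[0,\hp]$ and is determined by $\psi_r$.

\subsection{The variable $x$}
A prime denotes the derivative with respect to $x=\log\tan t$. Put $u=r-\pi$ and
\begin{align*}
V(t,u)=\sin^2t\,\sin^2u+2\cos^3t\,(1-\cos u).
\end{align*}
If we keep $t$ as a dependent variable, the ODE becomes the autonomous system
\begin{align}
\label{sys}
t'=\sin t\cos t,\qquad u'=p,\qquad p'=-p\cos2t-V_u(t,u).
\end{align}
This vector field is smooth on all of $\R^3$ and grows at most linearly, so its flow is complete. From now on \textit{orbit} means an orbit of this flow. The orbits in the slab $0<t<\hp$ can be parametrized by $t\in(0,\hp)$, and they correspond to the solutions of the ODE. The planes $t=0$ and $t=\hp$ and the axis $u=p=0$ are invariant, and $(u,p)\mapsto(-u,-p)$ is a symmetry. We write $\rho=\sqrt{u^2+p^2}$ for the distance from the axis.

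\subsection{Initial values}
The solution $r(t)=t$ gives the orbit $\iota(t)=(t,t-\pi,\sin t\cos t)$. It lies in the half-space $\{u<0\}$ and joins the equilibria
\begin{align*}
z_-=(0,-\pi,0)\qquad\text{and}\qquad z_+=(\hp,-\hp,0).
\end{align*}
We obtain our initial values by bending its two ends away from $z_\pm$.

\begin{lemma}
\label{path}
There is a continuous path $q:[0,\hp]\to\{u<0\}$ such that $q(\lambda)$ has $t$-coordinate $\lambda$ and
\begin{enumerate}
\item[(i)] for $\lambda\leq\qp$ the backward orbit of $q(\lambda)$ stays in $\{u<0\}$ and converges to $z_-$;
\item[(ii)] for $\lambda\geq\qp$ the forward orbit of $q(\lambda)$ stays in $\{u<0\}$ and converges to $z_+$;
\item[(iii)] $u>-\pi$ at $q(0)$, and $u>-\hp$ at $q(\hp)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The linearization of \eqref{sys} at $z_\pm$ is
\begin{align*}
\begin{pmatrix}\mp1&0&0\\0&0&1\\0&2&\pm1\end{pmatrix}.
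\end{align*}
It has the simple eigenvalue $\pm2$ and the double eigenvalue $\mp1$, the latter with eigenvectors $(1,0,0)$ and $(0,1,\mp1)$. Apply the stable manifold theorem with $U=\{u<0\}$. After shrinking, the unstable disc of $z_-$ and the stable disc of $z_+$ are graphs over round discs in the $(t,u)$-plane, centered at $(0,-\pi)$ and $(\hp,-\hp)$. For small $\epsilon\in(0,\qp)$ they contain $\iota(\epsilon)$ and $\iota(\hp-\epsilon)$, respectively.

Put $q=\iota$ on $[\epsilon,\hp-\epsilon]$. On $[0,\epsilon]$ let $q$ be the lift to the first graph of the segment from $(0,-\pi+\epsilon)$ to $(\epsilon,-\pi+\epsilon)$. On $[\hp-\epsilon,\hp]$ let $q$ be the lift to the second graph of the segment from $(\hp-\epsilon,-\hp-\epsilon)$ to $(\hp,-\hp+\epsilon)$.
\end{proof}

\subsection{Behavior in the boundary planes}
Both planes carry the same damped pendulum.

\begin{lemma}
\label{pendulum}
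Along the forward orbit of $q(0)$, and along the backward orbit of $q(\hp)$, the function $\rho$ tends to $0$ and $u$ changes sign infinitely often.
\end{lemma}

\begin{proof}
Let $x$ be the flow time measured from the given point. Put $\phi(x)=u(x)$ in the first case and $\phi(x)=2u(-x)$ in the second. In both cases \eqref{sys} and Lemma\,\ref{path} give
\begin{align*}
\phi''+\phi'+2\sin\phi=0,\qquad\lim_{x\to-\infty}(\phi,\phi')=(-\pi,0),\qquad-\pi<\phi(0)<0.
\end{align*}
The function $F=\tfrac12\phi'^2-2\cos\phi$ satisfies $F'=-\phi'^2$ and $F(-\infty)=2$. Hence $F\leq F(0)<2$ for $x\geq0$, and $(\phi,\phi')$ stays in a compact subset of the strip $\lvert\phi\rvert<\pi$. By LaSalle's principle it converges to $(0,0)$, the only equilibrium in this strip.

Now $y=e^{x/2}\phi$ solves $y''+\bigl(2\tfrac{\sin\phi}{\phi}-\tfrac14\bigr)y=0$, and the coefficient tends to $\tfrac74$. By Sturm comparison $\phi$ has infinitely many positive zeros. They are simple since $\phi\not\equiv0$.
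\end{proof}

\subsection{Behavior near the axis}
An orbit that comes close to the axis, at any value of $t$, is close to the axis at $t=\qp$.

\begin{lemma}
\label{stable}
There is a constant $C>1$ with the following property. If an orbit in the slab satisfies $\rho(t_0)\leq1/C$ for some $t_0\in(0,\hp)$, then $\rho(\qp)\leq C\rho(t_0)$.
\end{lemma}

\begin{proof}
Along the orbit, $W=\tfrac12p^2+V$ satisfies $\dot W=V_t-2p^2\cot2t$. For $\lvert u\rvert\leq\hp$ we have $\tfrac25u^2\leq1-\cos u\leq\sin^2u\leq2(1-\cos u)$. Since $\sin^2t+2\cos^3t\geq\tfrac12$, this gives $V\geq\tfrac12(1-\cos u)$. Hence $\tfrac15\rho^2\leq W\leq\rho^2$ and
\begin{align*}
\lvert V_t\rvert=\sin2t\,\bigl\lvert\sin^2u-3\cos t\,(1-\cos u)\bigr\rvert\leq3(1-\cos u)\leq6W.
\end{align*}
So, as long as $\lvert u\rvert\leq\hp$, we have $\dot W\leq6W$ for $t\leq\qp$ and $\dot W\geq-6W$ for $t\geq\qp$. When $t$ moves from $t_0$ towards $\qp$, from either side, $W$ therefore grows at most by the factor $e^{3\pi/2}$. With $C^2=5e^{3\pi/2}$ we get $\rho\leq C\rho(t_0)\leq1$. In particular $\lvert u\rvert$ never reaches $\hp$ on the way, and the estimate holds up to $t=\qp$.
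\end{proof}

\section{Construction of infinitely many harmonic self-maps of $\SU(3)$}
\label{sec3}

For $0<\lambda<\hp$ the orbit through $q(\lambda)$ does not meet the invariant axis. We parametrize it by $t$ and introduce polar coordinates by
\begin{align}
\label{polar}
u_\lambda=-\rho_\lambda\sin\theta_\lambda,\qquad p_\lambda=-\rho_\lambda\cos\theta_\lambda,\qquad0<\theta_\lambda(\lambda)<\pi.
\end{align}
The normalization is possible because $u<0$ along $q$, and it makes $\theta_\lambda(t)$ continuous in $(\lambda,t)$. The zeros of $u_\lambda$ are the points where $\theta_\lambda\in\pi\Z$, and there $\theta_\lambda'=1$. Thus
\begin{align}
\label{up}
\text{$\theta_\lambda$ meets each multiple of $\pi$ at most once, and crosses it upwards.}
\end{align}
Consider the curve
\begin{align*}
\Gamma:(0,\hp)\to\R\times(0,\infty),\qquad\Gamma(\lambda)=\bigl(\theta_\lambda(\qp),\rho_\lambda(\qp)\bigr).
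\end{align*}

\begin{lemma}
\label{ends}
We have $\Gamma(\lambda)\to(+\infty,0)$ as $\lambda\to0$, and $\Gamma(\lambda)\to(-\infty,0)$ as $\lambda\to\hp$.
\end{lemma}

\begin{proof}
Let $n\in\N$ and $0<\delta\leq1/C$. By Lemma\,\ref{pendulum}, some compact initial piece of the forward orbit of $q(0)$ contains at least $n$ sign changes of $u$ and ends at a point with $\rho<\delta$. By continuity of the flow, the same holds for $q(\lambda)$ when $\lambda$ is small, with a piece contained in $\{t<\qp\}$. Then $\theta_\lambda(\qp)>n\pi$ by \eqref{up}, and $\rho_\lambda(\qp)\leq C\delta$ by Lemma\,\ref{stable}. For $\lambda$ near $\hp$, the backward orbit of $q(\hp)$ gives $\theta_\lambda(\qp)<-(n-1)\pi$ and $\rho_\lambda(\qp)\leq C\delta$ in the same way.
\end{proof}

These two limits alone force $\Gamma$ to have horizontal chords of every length.

\begin{lemma}
\label{chord}
For every $c\in\R$ there are $\lambda,\mu\in(0,\hp)$ with $\Gamma(\lambda)=\Gamma(\mu)+(c,0)$.
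\end{lemma}

\begin{proof}
Suppose that the curves $\Gamma$ and $\Gamma+(c,0)$ are disjoint. By Lemma\,\ref{ends} both attain a maximal height, which is the same number $h$, and their union meets the line $\theta=0$ in a non-empty compact set. Go up this line from $(0,0)$ until one of the two curves is met for the first time, and then follow that curve to a point of height $h$. This path avoids the other curve, and it joins the bottom and the top of some rectangle $[-R,R]\times[0,h]$ containing it. But the other curve runs in the strip $\R\times[0,h]$ from $\theta=+\infty$ to $\theta=-\infty$, so a piece of it crosses this rectangle from right to left. This contradicts the crossing lemma.
\end{proof}

Theorem\,A follows from Lemma\,\ref{geom} and the next result.

\begin{theorem}
\label{main}
For every $k\in\N_0$ the BVP has a solution $r$ with nodal number $k$ and $r(\hp)=\bigl(2-(-1)^k\bigr)\hp$.
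\end{theorem}

\begin{proof}
For $k=0$ take $r(t)=t$. Let $k\geq1$.

\smallskip

\textit{First Step: matching.}
Choose $\lambda$ and $\mu$ by Lemma\,\ref{chord} with $c=k\pi$. Then $(u_\lambda,p_\lambda)=(-1)^k(u_\mu,p_\mu)$ at $t=\qp$. By uniqueness and the symmetry of \eqref{sys},
\begin{align}
\label{match}
u_\lambda=(-1)^ku_\mu\qquad\text{and}\qquad\theta_\lambda=\theta_\mu+k\pi\qquad\text{on }(0,\hp).
\end{align}

\textit{Second Step: $\lambda<\qp<\mu$.}
If $\mu\leq\qp$, then $\theta_\mu>0$ on $(0,\mu]$ by Lemma\,\ref{path}\,(i), and hence everywhere by \eqref{up}. So $\theta_\lambda>k\pi$ everywhere, contrary to \eqref{polar}. If $\lambda\geq\qp$, then Lemma\,\ref{path}\,(ii) and \eqref{up} give $\theta_\lambda<\pi$ everywhere. So $\theta_\mu<0$ everywhere, again contrary to \eqref{polar}.

\smallskip

\textit{Third Step: boundary values and nodes.}
We can now apply Lemma\,\ref{path}\,(i) to $\lambda$ and Lemma\,\ref{path}\,(ii) to $\mu$. They give $u_\lambda\to-\pi$ as $t\to0$ and $u_\mu\to-\hp$ as $t\to\hp$. By \eqref{match}, the function $r=\pi+u_\lambda$ solves the BVP with $r(\hp)=\pi-(-1)^k\hp$. They also give $\theta_\lambda\in(0,\pi)$ near $t=0$ and $\theta_\lambda=\theta_\mu+k\pi\in(k\pi,(k+1)\pi)$ near $t=\hp$. By \eqref{up}, $u_\lambda$ has exactly $k$ zeros.
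\end{proof}

\section{Restrictions on the Brouwer degree}
\label{sec4}

If $r$ solves the BVP, then so does $-r$. Hence the degrees $\pm1$ and $\pm3$ all occur by Theorem\,A, and the following bound completes the proof of Theorem\,B.

\begin{theorem}
Every solution $r$ of the BVP satisfies $\lvert r(\hp)\rvert\leq\tfrac{3\pi}{2}$.
\end{theorem}

\begin{proof}
By symmetry it suffices to exclude $r(\hp)>2\pi$. We use the function $m=w\dot r$, the bound \eqref{mbound}, and the primitive $-2\cot2t$ of $1/w$. Recall that $y\cot y<1$ for $0<y<\hp$.

\smallskip

\textit{First Step: $r(\qp)<\pi+2$.}
Otherwise there are $0<a<b\leq\qp$ with $r(a)=\pi$, $r(b)=\pi+2$ and $\pi\leq r\leq\pi+2$ on $[a,b]$. On this interval $\sin r\leq0$ and $\cos r<\tfrac12$, so $\sin^2t\cos r<\tfrac14<\cos^3t$. Hence
\begin{align*}
\dot m=2\sin r\,(\cos^3t-\sin^2t\cos r)\leq0,
\end{align*}
and $m\leq m(a)\leq2a$ on $[a,b]$. We obtain the contradiction
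\begin{align*}
2=\int_a^b\frac{m}{w}\,dt\leq2a\int_a^{\pi/4}\frac{dt}{w}=4a\cot2a<2.
\end{align*}

\textit{Second Step: $r(\hp)\leq2\pi$.}
Otherwise, by the first step, there are $\qp<a<b<\hp$ with $r(a)=\pi+2$, $r(b)=2\pi$ and $\pi+2\leq r\leq2\pi$ on $[a,b]$. There $\sin2r\leq0$, so the ODE gives $-\dot m\leq2\cos^3t$. On $[b,\hp)$ it gives $-\dot m\leq2\cos^3t+1$. Put $\beta=\hp-b$. Since $m(\hp)=0$, we have for $t\in[a,b]$
\begin{align*}
m(t)\leq\beta+\int_t^{\pi/2}2\cos^3s\,ds\leq\beta+\int_t^{\pi/2}2\cos^3s\,\frac{\sin s}{\sin t}\,ds=\beta+\frac{\cos^4t}{2\sin t}.
\end{align*}
Dividing by $w$ and integrating over $[a,b]$ yields
\begin{align*}
\pi-2\leq\beta\int_{\pi/4}^{b}\frac{dt}{w}+\int_{\pi/4}^{\pi/2}\frac{\cos^2t}{2\sin^3t}\,dt
=2\beta\cot2\beta+\frac{\sqrt2-\log(1+\sqrt2)}{4}.
\end{align*}
As $\sqrt2<1.42$ and $\log(1+\sqrt2)>0.88$, the right hand side is less than $1.135$. This contradicts $\pi-2>1.14$.
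\end{proof}

\begin{thebibliography}{99}

\bibitem{BC} P.~Bizo\'n, T.~Chmaj, \textit{Harmonic maps between spheres}, Proc. Roy. Soc. London Ser. A \textbf{453} (1997), 403--415.

\bibitem{bo} C.~B\"ohm, \textit{Inhomogeneous Einstein metrics on low-dimensional spheres and other low-dimensional spaces}, Invent. Math. \textbf{134} (1998), 145--176.

\bibitem{FP} J.~C.~Fern\'andez, J.~Petean, \textit{Low energy nodal solutions to the Yamabe equation}, arXiv:1807.06114.

\bibitem{GS} P.~Glendinning, C.~Sparrow, \textit{T-points: a codimension two heteroclinic bifurcation}, J. Stat. Phys. \textbf{43} (1986), 479--488.

\bibitem{he} F.~H\'elein, \textit{Harmonic maps, conservation laws and moving frames}, 2nd ed., Cambridge University Press, 2002.

\bibitem{ho} H.~Hopf, \textit{\"Uber die Sehnen ebener Kontinuen und die Schleifen geschlossener Wege}, Comment. Math. Helv. \textbf{9} (1936), 303--319.

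\bibitem{ma} R.~Maehara, \textit{The Jordan curve theorem via the Brouwer fixed point theorem}, Amer. Math. Monthly \textbf{91} (1984), 641--643.

\bibitem{NW} J.~Nienhaus, M.~Wink, \textit{Einstein metrics on the ten-sphere}, arXiv:2303.04832.

\bibitem{pu} T.~P\"uttmann, \textit{Cohomogeneity one manifolds and selfmaps of nontrivial degree}, Transform. Groups \textbf{14} (2009), 225--247.

\bibitem{ps} T.~P\"uttmann, A.~Siffert, \textit{Harmonic self-maps of cohomogeneity one manifolds}, Math. Ann. \textbf{375} (2019), 247--282. Numbering as in arXiv:1608.08669.

\bibitem{si2} A.~Siffert, \textit{Infinite families of harmonic self-maps of spheres}, J. Differential Equations \textbf{260} (2016), 2898--2925.

\bibitem{si} A.~Siffert, \textit{Harmonic self-maps of $\SU(3)$}, J. Geom. Anal. \textbf{28} (2018), 587--605. Numbering as in arXiv:1512.07002.

\bibitem{te} G.~Teschl, \textit{Ordinary differential equations and dynamical systems}, Grad. Stud. Math. 140, American Mathematical Society, 2012.

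\end{thebibliography}

\end{document}
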